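# Orbital Magnetism in Ensembles of Square Billiards down to Zero Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with error bounds, the magnetic response of an ensemble of square billiards in the exact canonical ensemble. At any fixed flux the average free energy is a convergent series over all families of periodic orbits, uniformly in temperature down to $T=0$. The proof rests on a mean-square trace formula for the unsmoothed spectrum of the square in a field. Orbits of accidentally equal length interfere, and the average susceptibility grows on cooling as $k_Fa\ln^2(\hbar v_F/ak_BT)$, one logarithm faster than in the diagonal approximation.

---

In the bulk, the orbital susceptibility of a two-dimensional electron gas takes the small Landau value $-\chi_L=-e^2/12\pi mc^2$. In an array of ballistic GaAs squares, Lévy *et al.* [1] found instead a paramagnetism of about $100\chi_L$. Ullmo, Richter and Jalabert [2], and independently von Oppen [3], traced it to families of periodic orbits. For squares of side $a$ at temperatures of order $\hbar v_F/a$, Ref. [2] retains the shortest flux-enclosing family and obtains $\langle\chi\rangle\propto k_Fa\,\chi_L$. Longer orbits, linear response and the resonant eigenstates have also been studied [3–6].

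The orbit sums in these works carry no error estimates. They rely on temperature to remove the long orbits, for which the field is no longer a small perturbation. Their passage to fixed particle number requires a temperature above the level spacing [4]. Low-temperature estimates that pair each orbit only with its symmetry partners give a single logarithm [3–5], as also reported for generic rectangles [7]. On the rigorous side, the trace formula of Combescure and Robert [8] assumes smooth confinement, nondegenerate orbits and a cutoff in time. Expansions of an unsmoothed spectrum have been proved in the mean for separable problems [9,10], but the square in a field is not separable.

Here we control orbits of all lengths at fixed nonzero flux. This gives the average canonical free energy down to $T=0$. We also prove the complete formula for the average susceptibility, whose first term is the result of Ref. [2], and extract its low-temperature behavior. The proofs are in the appendices.

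We take $N$ noninteracting electrons, with spin degeneracy and no Zeeman term, in a hard-wall square. The units are $\hbar=2m=e/c=k_B=1$ and $a=\pi$. A field $b$ then produces $\varphi=\pi b/2$ flux quanta, and $k_F=(2N/\pi)^{1/2}$. The free energy is $F_N=-T\ln Z_N$, with $Z_N$ the $N$-particle partition function. At $T=0$ it is the ground-state energy. The susceptibility is $\chi=-a^{-2}\partial_b^2F_N$, so that $\chi/\chi_L=-\frac{3\pi}2\partial_\varphi^2F_N$.

The average $\langle\cdot\rangle$ gives $N$ a weight proportional to $w(N/k^2)$, where $w\ge0$ is any fixed nonzero function in $C_c^\infty(0,\infty)$. The large parameter is $k$, and $k_F\asymp k$. All estimates are uniform for
$$|\varphi|\le\varphi_0,\qquad 0\le T\le\tau_0k,$$
with arbitrary fixed $\varphi_0$ and $\tau_0$. We write $X\lessapprox Y$ if $|X|\le C_\varepsilon k^\varepsilon Y$ for every $\varepsilon>0$. The letters $c,C$ denote positive constants.

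Let $n_b(\mu)$ be the grand-canonical particle number, $\Omega$ the grand potential, and $\tilde F_N=\max_\mu[\Omega(\mu)+\mu N]$. Since $\Omega'=-n_b$, we have at every temperature
$$\tilde F_N(\varphi)-\tilde F_N(0)=\int\big[(N-n_b(\mu))_+-(N-n_0(\mu))_+\big]\,d\mu .\tag1$$
Averaging over $N$ smooths the function $(N-n)_+$. Its quadratic Taylor term is the familiar correction of Ref. [11], proportional to the variance of $n_b$. At $T=0$ we therefore need the variance of the staircase $\mathcal N_b(E)$, the number of orbital levels up to $E$.

We unfold the square onto the torus $(\mathbb R/2\pi\mathbb Z)^2$. With $D=-i\nabla$, the Hamiltonian becomes $H_b=(D-A)^2$ acting on functions odd in both coordinates, where
$$A(x)=\sum_{q_1,q_2\ \rm odd}\hat A_qe^{iq\cdot x},\qquad \hat A_q=\frac{4ib}{\pi^2}\,\frac{(-q_2,q_1)}{q_1q_2|q|^2}.\tag2$$
This potential is divergence-free and respects both reflections. Its curl is $b\,\mathrm{sgn}(\sin x_1\sin x_2)$. The phase along a segment and its average over $x$ are
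$$\Phi(x,z)=\int_0^1A(x-sz)\cdot z\,ds,\qquad \Gamma(z)=\overline{e^{i\Phi(x,z)}} .$$

The orbit family $M\in\mathbb Z^2\setminus\{0\}$ has length $2a|M|$ and flux factor $C_M=\Gamma(2\pi M)$. Write $M=j(u,v)$ with $u,v$ coprime. Only modes with $q\cdot M=0$ contribute to $\Phi(x,2\pi M)$, so $C_M=1$ unless $u$ and $v$ are both odd. In that case $\sum_{l>0\ \rm odd}l^{-3}\sin l\sigma=\frac\pi8\sigma(\pi-\sigma)$ on $[0,\pi]$ gives the Fresnel factors of Refs. [2,4]:
$$C_M=\mathcal C\Big(\frac{j\varphi}{uv}\Big),\qquad \mathcal C(y)=\int_0^1\cos[4\pi y\,x(1-x)]\,dx=1-\frac{4\pi^2}{15}y^2+O(y^4).\tag3$$
We collect the families of equal length in $r_n(\varphi)=\sum_{|M|^2=n}C_M$. Thus $r_n=r_n(0)$ counts the representations of $n$ as a sum of two squares.

**Theorem 1.** *Let $\bar{\mathcal N}(E)=\pi E/4-\sqrt E$, $J=k^{1/16}$ and*
$$P_\varphi(E)=\frac{E^{1/4}}{4\pi}\sum_{1\le n\le J^2}\frac{r_n(\varphi)}{n^{3/4}}\sin\Big(2\pi\sqrt{nE}-\frac\pi4\Big).$$
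*For fixed $0<c_1<c_2$,*
$$\frac1{k^2}\int_{c_1k^2}^{c_2k^2}\big|\mathcal N_b-\bar{\mathcal N}-P_\varphi\big|^2dE\lessapprox k^{15/16}.\tag4$$

The mean square of $P_\varphi$ has order $k$, so the orbit sum captures all of the leading fluctuations. The proof (Appendix A) follows straight trajectories up to lengths slightly beyond $\sqrt k$. Positivity of the spectral measure controls the resonant directions, where this approximation fails, and all longer times.

Temperature enters through $R(x)=x/\sinh x$ and $\ell=L_c/2a=k_F/\pi^2T$, where $L_c$ is the thermal length of Ref. [2]. Define
$$\mathcal F(\varphi,\ell)=\sum_{n\ge1}\frac{r_n^2-r_n(\varphi)^2}{n^{3/2}}\,R^2\big(\sqrt n/\ell\big).\tag5$$
The series converges uniformly, including at $\ell=\infty$, where $R=1$.

**Theorem 2.** *For every $\gamma>47/48$, uniformly for $0\le T\le\tau_0k$,*
$$\langle F_N(\varphi)-F_N(0)\rangle=-\frac1{16\pi^2}\Big\langle\frac{\hbar v_F}a\,\mathcal F(\varphi,\ell)\Big\rangle+O(k^\gamma).\tag6$$

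**Theorem 3.** *Uniformly for $k^{199/200}\le T\le\tau_0k$,*
$$\frac{\langle\chi\rangle}{\chi_L}=\frac3{16\pi^3}\big\langle k_Fa\;\partial_\varphi^2\mathcal F(\varphi,\ell)\big\rangle+O(k^{99/100}).\tag7$$

These are proved in Appendices B and C. The main terms have order $k$, since $\hbar v_F/a=2k_F/\pi$. The $n=2$ term of (7) is $-3(\sqrt2\pi)^{-3}k_Fa\,(\mathcal C^2)''R^2$, exactly the average susceptibility of Ref. [2]. Every term of (5) is nonnegative, and the $n=2$ term is positive for $\varphi\ne0$. To leading order, any nonzero flux therefore lowers the average free energy.

At zero flux, the main term of (7) is the average of
$$\frac4{5\pi}\,k_Fa\;{\sum_{u,v}}'\frac1{u^2v^2s^{3/2}}\sum_{j\ge1}\frac{r_{j^2s}}j\,R^2\big(j\sqrt s/\ell\big),\qquad s=u^2+v^2,\tag8$$
where the prime restricts the sum to positive, odd, coprime $u,v$. The diagonal approximation replaces $r_{j^2s}$ by the number of symmetry partners, 4 or 8, and yields $\ln\ell$. But unrelated orbits can have equal lengths, beginning with $(5,5)$ and $(1,7)$, and their number grows logarithmically on average. Such degeneracies are known to affect the zero-field level correlations of the square [12]. Here they change the law of the magnetic response. Put
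$$h(s)=\prod_{p^e\|s,\ p>2}\Big(1+e\,\frac{p-1}{p+1}\Big),\qquad \mathfrak S={\sum_{u,v}}'\frac{h(s)}{u^2v^2s^{3/2}}\approx0.37,$$
where the product is over primes. Appendix D shows that, for $\ell\ge2$ in the range of Theorem 3,
$$\frac{\langle\chi(0)\rangle}{\chi_L}=\frac{8\mathfrak S}{5\pi^2}\,\langle k_Fa\rangle\,\big[\ln^2\ell+O(\ln\ell)\big].\tag9$$
At $T=0$ and $k^{-1/100}\le|\varphi|\le\frac12$, it gives
$$\langle F_N(\varphi)-F_N(0)\rangle=-\frac{4\mathfrak S}{15\pi}\Big\langle\frac{\hbar v_F}a\Big\rangle\,\varphi^2\Big[\ln^2\frac1{|\varphi|}+O\Big(\ln\frac1{|\varphi|}\Big)\Big].\tag{10}$$

In the experiment of Ref. [1], $\ell\approx1$. The $n=2$ term then dominates, so the comparison made in Ref. [2] is unchanged. Observing the squared logarithm would require colder and very accurately square samples. Our error exponents are not optimized, and they do not give useful numerical bounds at experimental sizes. We make no claim about $\chi$ itself at $T=0$, where level crossings make it singular. Disorder and interactions [13] lie outside the model.

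## Appendix A: Trace formula for the staircase

### 1. Preliminary estimates

Until the last step we keep only the modes $|q|\le Q=k^{5/8}$ in (2). We have $|\hat A_q|\le C\alpha_q$, with $\alpha_q=1/(|q_1q_2||q|)$ for odd $q_1,q_2$. For $1\le\nu\le k$,
$$\sum_{|q|>\nu}\alpha_q\lessapprox\frac1\nu,\qquad\sum_{|q|\le Q}|q|\alpha_q\lessapprox1,\qquad\sum_{|q|\le Q}|q|^2\alpha_q\lessapprox Q .$$
The Fourier coefficients of $\Phi$ are $(\hat A_q\cdot z)\int_0^1e^{-isq\cdot z}ds$. This integral and its derivatives in $q\cdot z$ are $O(1/(1+|q\cdot z|))$. Hence all derivatives of $\Phi$ of order $j=1,2$, in $x$ or $z$, are $\lessapprox\lambda_j(z)$, where
$$\lambda_j(z)=1+\sum_{|q|\le Q}\frac{|q|^j\alpha_q\,|z|}{1+|q\cdot z|}.$$
These functions are nondecreasing along rays. Also $\lambda_1\lessapprox1+|z|$ and $|\nabla_x\Phi|\lessapprox|z|$.

A *block* is a time interval $I=[t_0,2t_0]$. We put $L=kt_0$, and write $t$ for $t_0$ in estimates. A *ring* is a set $\{p\in\mathbb Z^2:\rho\le|p|<\rho+1\}$ with $\rho\asymp k$. We write $[X]$ for the supremum over rings of $k^{-1}\sum_pX_p$.

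Let $z=2t(p+y)$ with $|y|\le C\sqrt k$. For $\sigma\ge1$, a strip $|q\cdot(p+y)|\le\sigma|q|$ contains $O(\sigma)$ points of a ring. Summing dyadically in $\sigma$ gives $[\,|z|/(1+|q\cdot z|)\,]\lessapprox t+1/|q|$. If $\lambda_1^>$ denotes the terms of $\lambda_1$ with $|q|>\nu$, then for $t\le1$
$$[\lambda_1]\lessapprox1,\qquad[\lambda_2]\lessapprox1+tQ,\qquad[\lambda_1^>]\lessapprox t+1/\nu .\tag{A1}$$

We use two standard types of inequality [14]. First, on any interval with $K|I|\ge c$,
$$\int_I\Big|\sum_je^{-ijKt}g_j(t)\Big|^2dt\le C\sum_j\int_I\big(|g_j|^2+K^{-2}|\dot g_j|^2\big)dt .\tag{A2}$$
To see this, extend each $g_j$ to the line with comparable right-hand side. Then apply Plancherel, and Cauchy–Schwarz with weights $1+(E/K-j)^2$.

Now take $K=k+1/|I|\le Ck^2$. Let $\epsilon_p(t)$ be supported in $|p|\asymp k$, with $[\,|\epsilon_p|+K^{-1}|\dot\epsilon_p|\,]\le\bar e$ on $I$. Group the $p$ into the $O(k^2/K)$ windows $jK\le|p|^2<(j+1)K$, each covered by $O(K/k)$ rings. Then (A2) gives
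$$\int_I\Big|\sum_p\epsilon_pe^{-it|p|^2}\Big|^2dt\le C|I|\,k^2K\,\bar e^{\,2}.\tag{A3}$$

Second, if $S$ is the Fourier transform of a finite positive measure, Wiener's inequality holds:
$$\int_0^\tau|S|^2dt\le C\frac\tau{\tau'}\int_0^{\tau'}|S|^2dt\qquad(\tau\ge\tau').\tag{A4}$$
Indeed, $\int|S(t)|^2(1-|t-\sigma|/\tau')_+dt$ is largest at $\sigma=0$, because both factors are positive definite.

### 2. Straight trajectories

Fix $\kappa\in C_c^\infty(0,\infty)$ with $0\le\kappa\le1$, equal to 1 on $[\sqrt{c_1}/2,2\sqrt{c_2}]$. We write $\kappa(p)$ for $\kappa(|p|/k)$. Let $\zeta(p)\in[0,1]$ depend only on the direction of $p$, with angular derivatives $O(\theta^{-j})$ for $j\le2$ and some $\theta\le1$.

Let $\phi_p=2\sin p_1x_1\sin p_2x_2$, and use normalized measure on the torus. Put $s_p(t)=(\phi_p,e^{-itH_b}\phi_p)$ if $p_1p_2\neq0$, and $s_p=e^{-it|p|^2}$ on the axes. Then
$$S_\zeta(t)=\sum_{p\in\mathbb Z^2}\kappa(p)\zeta(p)s_p(t)$$
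is the Fourier transform of a positive measure.

Off the axes, $e^{it|p|^2}s_p=(f,\psi)$, where
$$\psi=e^{-ith_p}1,\qquad h_p=2p\cdot(D-A)+(D-A)^2,\qquad f=\sum_g\det g\;e^{i(gp-p)\cdot x}.$$
Here $g$ runs over the four sign changes of the coordinates, and $\|h_pf\|\le Ck$.

The eikonal function $\psi_0=e^{i\Phi(x,2tp)}$ satisfies $i\dot\psi_0=h_p\psi_0-\xi$, with
$$\xi=\big(|\nabla_x\Phi-A|^2-i\Delta_x\Phi\big)\psi_0,\qquad\|\xi\|\lessapprox\lambda_1^2+\lambda_2,$$
where $\lambda_j=\lambda_j(2tp)$. By Duhamel's formula and monotonicity along rays, $\|\psi-\psi_0\|\lessapprox t(\lambda_1^2+\lambda_2)$.

Define $\epsilon_p=e^{it|p|^2}s_p-\Gamma(2tp)$. Off the axes it equals $(f,\psi-\psi_0)+(f-1,\psi_0)$.

The first term has time derivative $-i(h_pf,\psi-\psi_0)-i(f,\xi)$. In any case this term is $O(1)$ and its derivative is $O(k)$.

The second term consists of Fourier coefficients of $\psi_0$ at frequencies at least $2\min|p_i|$. We have $\|\nabla\psi_0\|\lessapprox L$. Since $\dot\psi_0=2ip\cdot A(x-2tp)\psi_0$, also $K^{-1}\|\nabla\dot\psi_0\|\lessapprox L$. On a block we therefore obtain
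$$|\epsilon_p|+K^{-1}|\dot\epsilon_p|\lessapprox\min\{1,t\lambda_1^2\}+t\lambda_2+\frac L{1+\min|p_i|}.\tag{A5}$$
This also holds on the axes, where $\epsilon_p=1-\Gamma(2tp)$. The ring average of the last term is $\lessapprox t$.

### 3. Sum over periodic orbits

Consider a block with $c\le L\le k^{3/5}$, so that $K\asymp k$. Put $g_t(p)=\kappa\zeta\,\Gamma(2tp)$. We smooth it with $\varrho(y)=t_0\varrho_1(\sqrt{t_0}\,y)$, where $\varrho_1$ is a smooth even probability density supported in the unit disk.

Let $\Psi(x,z)=\Phi(x+z,z)$. Both $g_t$ and $k^{-1}\dot g_t$ are $x$-averages of $\sigma e^{i\Psi(x,2tp)}$, with $\sigma=\kappa\zeta$ or $\sigma=2i\kappa\zeta\,p\cdot A(x)/k$. In both cases $|\nabla_p^j\sigma|\le C(\theta k)^{-j}$.

Because $\varrho$ is even, the smoothing error is an average of second differences with steps $|y|\le t_0^{-1/2}$. Let $\bar\lambda_j$ be the mean of $\lambda_j(2t(p+sy))$ over $|s|\le1$. The two phase increments obey $|\Psi_\pm|\lessapprox\sqrt t\,\bar\lambda_1$ and $|\Psi_++\Psi_-|\lessapprox t\bar\lambda_2$. Each second difference is therefore
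$$\lessapprox|\sigma|\big(\min\{1,t\bar\lambda_1^2\}+t\bar\lambda_2\big)+\frac{t\bar\lambda_1}{\theta L}+\frac t{(\theta L)^2}.\tag{A6}$$

Poisson summation of the smoothed sum gives exactly
$$Y_\zeta(t):=\sum_p(g_t*\varrho)(p)e^{-it|p|^2}=\frac\pi{it}\sum_{M\in\mathbb Z^2}c_M(t)\,e^{i\pi^2|M|^2/t}.$$
Here $c_M=(g_t*\varrho_t)(\pi M/t)$, and $\varrho_t$ has Fourier transform $\hat\varrho(\eta)e^{i|\eta|^2/4t}$. After rescaling,
$$c_M(t)=\int(\kappa\zeta)\Big(\frac{2\pi M-y}{2t}\Big)\,\Gamma(2\pi M-y)\;\Sigma_{t/t_0}\Big(\frac y{\sqrt{t_0}}\Big)\frac{d^2y}{t_0},$$
where $\Sigma_\tau$, $1\le\tau\le2$, is a fixed smooth family of Schwartz functions of integral one.

Neither $\zeta$ nor $\Gamma$ depends on $t$ in this integral. Hence $|c_M|+t|\dot c_M|\le C$. Unless $|M|\asymp L$, both terms decay faster than any power of $k(1+|M|)$. Applying (A2) in the variable $1/t$, with $r_n=O(n^\varepsilon)$, gives
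$$\frac1{t_0}\int_I|Y_\zeta|^2dt\lessapprox t^{-2}\sum_{n\le CL^2}r_n^2\lessapprox k^2 .\tag{A7}$$
For $\zeta=1$, the bound $|\nabla\Gamma|\lessapprox1+|z|$ also gives
$$|c_M-\kappa(\pi M/t)\,C_M|\lessapprox\sqrt t\,L .\tag{A8}$$

We combine (A1), (A3), (A5) and (A6), using $\min\{1,t\lambda_1^2\}\lessapprox tL\lambda_1$. The result is
$$\frac1{t_0}\int_I|S_\zeta-Y_\zeta|^2dt\lessapprox k^3\bar e^{\,2},\qquad\bar e=tL+\frac t{(\theta L)^2}.\tag{A9}$$

This improves away from resonances. Suppose that $|q\cdot p|\ge\theta|q||p|$ on the support of $\zeta$ for all $0<|q|\le\nu$, and that $\theta k\sqrt t\gg1$. Then $\lambda_1^<=\lambda_1-\lambda_1^>\le C/\theta$ on that support and along the smoothing steps. Using
$$\min\{1,t\lambda_1^2\}\le2t(\lambda_1^<)^2+2\sqrt t\,\lambda_1^>,$$
we obtain (A9) with
$$\bar e=\frac t\theta+\frac{\sqrt t}\nu+t^2Q+\frac t{(\theta L)^2}.\tag{A10}$$

### 4. Summation over all times

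Write $S^b=S_1$, and let
$$\mathcal Y^b(t)=\frac\pi{it}\sum_{0<|M|\le J}\kappa(\pi M/t)\,C_M\,e^{i\pi^2|M|^2/t}.$$
We claim that
$$\int_0^\infty\big|(S^b-\mathcal Y^b)-(S^0-\mathcal Y^0)\big|^2\frac{dt}{t^2}\lessapprox k^{47/16}.\tag{A11}$$
Let $\mathcal B[X]=\int_I|X|^2t^{-2}dt$. Choose $t_*=c/k$, with $c$ small enough that $\mathcal Y^b$ is supported in $t_*\le t\le CJ/k$. There are four ranges.

*(i) $t\le t_*$.* Here
$$S^b-S^0=\sum_p\kappa\,\epsilon_pe^{-it|p|^2}+\sum_p\kappa\,(\Gamma(2tp)-1)e^{-it|p|^2}.$$
In the first sum $\bar e\lessapprox t$. By (A3), each block above $k^{-2}$ has $\mathcal B\lessapprox k^2$. Below $k^{-2}$, the pointwise bound $\lessapprox k^2t$ gives the same total.

For the second sum, note that $|\nabla^2\Gamma|\lessapprox1$ on $|z|\le1$. This holds because $\nabla_z^2\Phi$ has Fourier coefficients $O(|q|^2\alpha_q)$, while those of $e^{i\Phi}$ are $\lessapprox1/|q|$. Also $\Gamma(0)=1$ and $\nabla\Gamma(0)=0$. Thus $\kappa(\Gamma-1)$ has $p$-derivatives $\lessapprox L^2k^{-j}$ for $j\le2$.

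Split the sum smoothly into parts with $|p_1|\asymp k$ or $|p_2|\asymp k$. In that coordinate the phase increments have order $L$ and are less than 1, so each summation by parts gains a factor $1/kL$. Using none or two, the sum is $\lessapprox\min\{k^4t^2,1\}$. Its contribution to (A11) is $\lessapprox k^2$.

*(ii) $c\le L\le k^{5/16}$.* By (A9) with $\theta=1$, $\mathcal B[S_1-Y_1]\lessapprox k^2L^3\le k^{47/16}$. For $L\le cJ$, (A8) gives $\mathcal B[Y_1-\mathcal Y^b]\lessapprox k^2L^4\le k^{9/4}$. For $L\ge cJ$, the bound (A7), which applies equally to $\mathcal Y^b$, gives $\mathcal B\lessapprox k^3/J=k^{47/16}$ for each of the two.

*(iii) $k^{-11/16}\le t_0\le t_1=k^{-15/32}$.* Put $\nu=k^{1/32}$ and $\theta=\nu\sqrt{t_0}\ge k^{-5/16}$. By mollifying an indicator function, choose $\zeta$ equal to 1 within angle $2\theta$ of the directions perpendicular to some $0<|q|\le\nu$, and zero beyond $4\theta$.

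The weight $1-\zeta$ satisfies the hypotheses of (A10). Since $\theta L\ge1$ and $t^{3/2}Q\le C/\nu$, we get $\bar e\le C\sqrt t/\nu$. Hence
$$\mathcal B[S_{1-\zeta}]\lessapprox k^3/L+k^3/\nu^2\lessapprox k^{47/16}.$$

For the resonant part $S_\zeta$ we look only at the shorter times $t\le t'=k^{-3/4}$. On $[0,t_*]$, the function $e^{it|p|^2}s_p$ is bounded and has derivative $O(k)$. So (A3) applies with $\bar e=C\nu^2\theta$, and
$$\int_0^{t_*}|S_\zeta|^2dt\le Ck^2\nu^4\theta^2 .\tag{A12}$$
On each block between $t_*$ and $t'$, (A7) and (A9) bound the integral of $|S_\zeta|^2$ by $kL+L^5+\theta^{-4}/L\lessapprox k^{5/4}$, with $L$ referring to that block. This is smaller than the right side of (A12). Now (A4) gives
$$\mathcal B[S_\zeta]\lessapprox\frac{k^2\nu^4\theta^2}{t_0t'}=\nu^6k^{11/4}=k^{47/16}.$$

*(iv) $t\ge t_1$.* The preceding bounds imply $\int_0^{t_1}|S_1|^2dt\lessapprox k^2$. To check this, use the argument of (A12) with $\zeta=1$ on $[0,t_*]$, use (A7) and (A9) in range (ii), and use $t_1^2k^{47/16}=k^2$ in range (iii). By (A4), $\mathcal B[S_1]\lessapprox k^2/t_0t_1$. These terms sum to $\lessapprox k^2/t_1^2=k^{47/16}$.

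Ranges (ii)–(iv) apply also at $b=0$, and ranges (i)–(iii) need only $O(\ln k)$ blocks. This proves (A11).

### 5. Return to the staircase

Let $m^b(E)$ be the distribution function of the measure whose transform is $S^b$. Then $m^b-m^0$ has Fourier transform $(S^b-S^0)/it$. For $c_1k^2\le E\le c_2k^2$ we have
$$m^b-m^0=4(\mathcal N_b-\mathcal N_0)+O(1).$$
Indeed, $H_b-H_0$ has norm $O(k)$ on each of the $O(k^2)$ normalized eigenstates of either operator below $c_2k^2$. By Chebyshev's inequality, a state $\phi_p$ with $|p|\le\sqrt{c_1}k/2$ has weight $O(k^{-2})$ above $E$. Likewise, an eigenstate of $H_b$ below $E$ has weight $O(k^{-2})$ on $|p|\ge2\sqrt{c_2}k$.

Negative times follow by complex conjugation. The inverse transform of the term $M$ of $\mathcal Y^b/it$ is evaluated by stationary phase at $t=\pi|M|/\sqrt E$:
$$-C_M\,\mathrm{Re}\int_0^\infty\kappa\Big(\frac{\pi M}t\Big)e^{i(tE+\pi^2|M|^2/t)}\frac{dt}{t^2}=\frac{C_ME^{1/4}}{\pi|M|^{3/2}}\sin\Big(2\pi|M|\sqrt E-\frac\pi4\Big)+O\big(k^{-1/2}|M|^{-5/2}\big).$$
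By Plancherel and (A11), $\mathcal N_b-\mathcal N_0-(P_\varphi-P_0)$ has mean square $\lessapprox k^{15/16}$.

At $b=0$, (4) is classical [9]. The truncated Hardy–Voronoi formula states that $\mathcal N_0-\bar{\mathcal N}$ equals the sum $P_0$ extended to $n\le k^2$, up to $O(k^\varepsilon)$. The terms with $n>J^2$ have mean square $\lessapprox k/J$ by the mean-value theorem for exponential sums.

Finally we restore the modes $|q|>Q$, whose sum is $\lessapprox1/Q$ uniformly in $x$. By the min-max principle, the square roots of the eigenvalues move by $\lessapprox1/Q$. The true staircase therefore lies between translates of the truncated one by $\lessapprox k^{3/8}$. Since $\bar{\mathcal N}+P_\varphi$ has bounded derivative, this costs $\lessapprox k^{3/4}$ in (4). Each $C_M$ changes by $\lessapprox|M|/Q$, which is negligible. ∎

Min-max comparison with $A=0$ also gives the pointwise bound $\mathcal N_b(E)=\pi E/4+O(1+\sqrt E)$, which we use below.

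## Appendix B: Canonical free energy

### 1. The smooth part

For $g\in C_c^\infty(\mathbb R)$,
$$\mathrm{Tr}\,g(H_b/k^2)-\mathrm{Tr}\,g(H_0/k^2)=O(k^{-2}),\tag{B1}$$
with a constant depending on the support and finitely many derivatives of $g$. We use the gauge-invariant perturbation theory of Ref. [15].

Dilate the square by $k$, so that the field is $\beta=b/k^2$. Work in the symmetric gauge, with $x^\perp=(-x_2,x_1)$. Let $G_\beta$ be the resolvent at $z$, and let $U$ have kernel $e^{i\beta y^\perp\cdot x/2}G_0(x,y)$. Then $(H_\beta-z)U=1+W$, where
$$W(x,y)=e^{i\beta y^\perp\cdot x/2}\Big[-\beta(x-y)^\perp\cdot D_x+\frac{\beta^2}4|x-y|^2\Big]G_0(x,y).$$
It follows that $G_\beta=U-UW+G_\beta W^2$.

For bounded $z$ we have $\|G_0\|_{\rm HS}\le Ck/|\mathrm{Im}z|$. Also $[x_j,G_0]=-2iG_0D_jG_0$ and $\|D_lG_0D_j\|\le C/|\mathrm{Im}z|$. The coefficients of $\beta$ and $\beta^2$ in the bracket thus have Hilbert–Schmidt norms at most $Ck|\mathrm{Im}z|^{-3}$.

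In $\mathrm{Tr}\,UW$ the phases cancel. Its term linear in $\beta$ disappears on averaging over $\pm\beta$, which have the same spectrum. The remaining term and $\mathrm{Tr}\,G_\beta W^2$ are $O(\beta^2k^2|\mathrm{Im}z|^{-7})$.

We insert this in the Helffer–Sjöstrand formula for $g(H_\beta)$. The term $U$ gives exactly $\mathrm{Tr}\,g(H_0)$, because its phase vanishes on the diagonal. Since $\beta^2k^2=O(k^{-2})$, (B1) follows.

### 2. Average of the Legendre transform

We have $n_b=2\mathcal N_b*\vartheta_T$, where $\vartheta_T(E)=[4T\cosh^2(E/2T)]^{-1}$ and $\vartheta_0=\delta$. Theorem 1, summed over dyadic energy ranges, gives $\int_{\mu\le Ck^2}|n_b-n_0|\,d\mu=O(k^{5/2})$. This bounds both the function (1) and its total variation for $N\asymp k^2$. Replacing the sum over $N$ by an integral, with normalized density $w_k$, therefore costs $O(\sqrt k)$.

Set $V(x)=\int(N-x)_+w_k(N)\,dN$, so that $V''=w_k$. Then
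$$\langle\tilde F_N(\varphi)-\tilde F_N(0)\rangle=\int[V(n_b)-V(n_0)]\,d\mu+O(\sqrt k).$$
We expand about $\bar n=2\bar{\mathcal N}$, taken to be zero for $\mu<0$, and write $\delta n_b=n_b-\bar n$. Outside a range $\mu\asymp k^2$, $V$ is linear at all three arguments and the expansion is exact.

The linear term is $2k^2\,\mathrm{Tr}[g(H_b/k^2)-g(H_0/k^2)]$, where
$$k^2g(E/k^2)=\int\frac{V'(\bar n(\mu))}{1+e^{(E-\mu)/T}}\,d\mu .$$
This $g$ has uniformly bounded derivatives on $[-1,\infty)$, and is exponentially small beyond a fixed compact set. By (B1) the linear term is $O(1)$.

The cubic remainder is also $O(1)$, because $w_k'=O(k^{-4})$, $\delta n_b=O(k)$ and $\int\delta n_b^2\,d\mu=O(k^3)$. We are left with
$$\frac12\int w_k(\bar n)\,(\delta n_b^2-\delta n_0^2)\,d\mu .\tag{B2}$$

Linearize the phases of $P_\varphi$ about $\mu$. Convolution with $\vartheta_T$ then multiplies its $n$th term by $R(\pi^2T\sqrt{n/\mu})$, with total error $O(J^{3/2}k^{-1/2})$. The remainder in (4) keeps its mean-square bound under convolution. By Cauchy–Schwarz it contributes $\lessapprox k^{31/32}$ to (B2).

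Distinct frequencies $\sqrt n$ differ by at least $1/2J$. One integration by parts thus bounds all oscillating cross terms by $\lessapprox J^2$. The diagonal terms in $n$ give
$$\delta n_b^2\longrightarrow\frac{\sqrt\mu}{8\pi^2}\sum_{n\le J^2}\frac{r_n(\varphi)^2}{n^{3/2}}R^2 .$$
Completing the series costs $\lessapprox k/J$. Finally, $d\mu=(2/\pi)\,d\bar n$ and $\sqrt\mu=k_F$, up to relative errors $O(1/k)$. Hence (B2) equals $-\langle k_F\mathcal F\rangle/8\pi^3$ up to $\lessapprox k^{31/32}$. This is (6) for $\tilde F_N$.

### 3. Fixed particle number

At $T=0$, $F_N=\tilde F_N$. For $T>0$ we have exactly $F_N=\tilde F_N-T\ln\Pi$. Here $\Pi$ is the grand-canonical probability of finding $N$ particles when $n_b(\mu)=N$.

The particle number is a sum of independent Bernoulli variables, with integer mean $N$ and variance $\sigma^2=Tn_b'(\mu)\le N$. For such sums, $N$ is a most probable value, and $\Pi=(2\pi\sigma^2)^{-1/2}[1+O(1/\sigma)]$ for large $\sigma$ [16]. The first fact and Chebyshev's inequality give $\Pi\ge c/(1+\sigma)$.

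Fix $47/48<\gamma'<\gamma$. If $T\le k^{\gamma'}$, then $|T\ln\Pi|\le CT\ln k=O(k^\gamma)$.

If $T>k^{\gamma'}$, we use $|T\vartheta_T'|\le\vartheta_T$ and $\|\vartheta_T\|_2\le CT^{-1/2}$. With (4), these give the pointwise bound
$$|\sigma^2-\pi T/2|\lessapprox\sqrt{kJ}+k^{47/32}T^{-1/2}\lessapprox k^{47/48},$$
both with and without field. Therefore $T|\ln\Pi(\varphi)-\ln\Pi(0)|\lessapprox k^{47/48}$. Theorem 2 follows. ∎

## Appendix C: Susceptibility

To differentiate (6), we show that $Z_N$ has no zeros for bounded complex $b$ with $|\mathrm{Im}\,b|\le cT/k$.

The semigroup $e^{-sH_b}$ is trace class and holomorphic in $b$ [15]. Let $E_j$ be the eigenvalues of $H_b$, counted with spin and algebraic multiplicity and ordered by real part. Then $Z_N=e_N(x)$, the elementary symmetric function of the variables $x_j=e^{-E_j/T}$. For large $j$,
$$cj\le\mathrm{Re}\,E_j\le Cj,\qquad\text{and for all }j,\quad|\mathrm{Im}\,E_j|\le C|\mathrm{Im}\,b|\sqrt j .\tag{C1}$$

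The lower bound is Ky Fan's inequality for $\mathrm{Re}\,H_b\ge H_{\mathrm{Re}\,b}-C$, applied in a Schur basis. It shows that $s\sum_je^{-sE_j}$ is bounded for small $s$. This function tends to $\pi/2$ for real $b$, hence locally uniformly for complex $b$ by Vitali's theorem. Splitting the sum at $j$ gives $1\le Csj+Ce^{-s\,\mathrm{Re}E_j/2}$, and $s=c/j$ yields the upper bound. The last bound in (C1) then follows from $|\mathrm{Im}(\psi,H_b\psi)|\le C|\mathrm{Im}\,b|\,(C+\mathrm{Re}(\psi,H_b\psi))^{1/2}$ for normalized $\psi$.

Let $x'$ consist of the first $C_1k^2$ variables, and put $x_*=|x_{4N}|\ge e^{-Ck^2/T}$. For $C_1$ large, the remaining variables have $\sum|x_j|\le x_*/4$. For $c$ small, all variables in $x'$ lie in the sector $|\arg x_j|\le\pi/4$.

The ratios $f_m=e_m/e_{m-1}$ obey the Marcus–Lopes recursion [17]
$$f_1=\sum_jx_j,\qquad m f_m(x)=\sum_j\Big[\frac1{x_j}+\frac1{f_{m-1}(x\setminus x_j)}\Big]^{-1}.$$
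The sector is closed under addition and inversion. By induction, $f_m$ is nonzero and lies in it whenever there are at least $m$ variables, all in the sector.

Moreover, $|f_m|\ge x_*$ if at least $4m$ variables have modulus at least $x_*$. This is clear for $m=1$. In the inductive step, $4m$ terms have real part at least $x_*/2\sqrt2$, and the others have positive real part.

Thus $|e_{N-i}(x')|\le x_*^{-i}|e_N(x')|$. Expanding in the remaining variables,
$$|Z_N-e_N(x')|\le(e^{1/4}-1)\,|e_N(x')|,$$
so $Z_N\ne0$.

In this region $T\ln|Z_N|\le Ck^4$, and $|F_N|\le Ck^4$ for real $b$. The Borel–Carathéodory and Cauchy inequalities give $|\partial_\varphi^mF_N|\le C_mk^4(k/T)^m$. The main term of (6) obeys the same bound, since $\partial_\varphi^mC_M=O(|M|^m)$ and $R$ decays exponentially.

Let $\mathcal D(\varphi)$ be the error in (6), on a slightly larger flux interval. The Landau–Kolmogorov inequality gives
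$$|\mathcal D''|\le C_m\,y^{-2}\big(\sup|\mathcal D|+y^m\sup|\mathcal D^{(m)}|\big).$$
With $y=k^{-\varepsilon}T/k$ and $m$ large, this is $O(k^{\gamma+2\varepsilon}(k/T)^2)$. Choosing $\gamma+2\varepsilon<49/50$ proves Theorem 3. ∎

## Appendix D: The squared logarithm

Comparison of Euler factors gives
$$\sum_j\frac{r_{j^2}}{j^z}=\frac{4\zeta(z)^2L(z,\chi_4)}{(1+2^{-z})\zeta(2z)},\qquad\sum_j\frac{r_{j^2s}}{j^z}=\sum_j\frac{r_{j^2}}{j^z}\prod_{p^e\|s,\ p>2}\Big(1+e\,\frac{1-p^{-z}}{1+p^{-z}}\Big).$$
Here $\zeta$ is Riemann's function and $\chi_4$ is the nontrivial character modulo 4. We have used that every odd prime dividing $s=u^2+v^2$ is $1$ modulo 4.

The first series corresponds to Sierpiński's estimate $\sum_{j\le X}r_{j^2}=\frac4\pi X\ln X+O(X)$ [18]. The finite product equals $h(s)$ at $z=1$. Its Dirichlet series converges absolutely at $z=\frac12$, with absolute sum $O(s^\varepsilon)$. By convolution,
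$$\sum_{j\le X}r_{j^2s}=\frac4\pi h(s)X\ln X+O(s^\varepsilon X).$$
Partial summation gives, for $X\ge2$,
$$\sum_{j\le X}\frac{r_{j^2s}}j=\frac2\pi h(s)\ln^2X+O(s^\varepsilon\ln X),\tag{D1}$$
$$X^{-2}\sum_{j\le X}j\,r_{j^2s}+X^2\sum_{j>X}\frac{r_{j^2s}}{j^3}=O(s^\varepsilon\ln X).\tag{D2}$$

To obtain (9), split (8) at $X=\ell$. Use $R^2(x)=1+O(x^2)$ below this point and $R^2(x)=O(x^{-2})$ above it. The main term comes from (D1). The errors from (D2) are summable over $u,v$.

To obtain (10), put
$$d_n=r_n-r_n(\varphi)=4{\sum_{j^2s=n}}'\big[1-\mathcal C(j\varphi/uv)\big],$$
so that $\mathcal F(\varphi,\infty)=\sum_nn^{-3/2}(2r_nd_n-d_n^2)$.

In the first term, split the sum over $j$ at $X=1/|\varphi|$. Use (3) below this point and $0\le1-\mathcal C\le2$ above it. Then (D1) and (D2) give
$$\frac{64\pi}{15}\,\mathfrak S\,\varphi^2\ln^2X+O(\varphi^2\ln X).$$

In the second term, use $d_n\le Cr_n\min\{1,n\varphi^2\}$ and $s\le2u^2v^2$. This bounds it by
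$$C{\sum_{u,v}}'s^{-3/2}\sum_j\frac{r_{j^2s}}{j^3}\min\{1,j^4\varphi^4\}=O(\varphi^2\ln X).$$
Substitution in (6), with $\gamma=49/50$, gives (10). ∎
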